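\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ft}{\widehat}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\title{Norming linear systems that do not come from hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every weakly norming hypergraph defines a weakly norming system of linear equations over a finite field. Cho, Conlon, Lee, Skokan and Versteegen asked whether all weakly norming systems arise in this way. We show that the answer is no over every finite field. For instance, the system in $18$ variables saying that two $3\times3$ matrices have the same row and column sums is norming, but comes from no weakly norming hypergraph. This system belongs to a large new family, built from finite reflection groups together with a sign character. We also solve the problem of classifying the weakly norming systems of rank three, and show that three is the least rank in which counterexamples occur.
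\end{abstract}

\section{Introduction}

The uniformity norms of Gowers~\cite{G01} are averages over the solutions of certain systems of linear equations. The study of all systems that define norms in this manner was begun by Cho, Conlon, Lee, Skokan and Versteegen~\cite{CCLSV}. Let $L$ be a homogeneous linear system over $\F_q$ whose $k$ variables are indexed by a set $E$. For real functions $f_e$ on $G=\F_q^n$, put
\[
t_L\big((f_e)_{e\in E}\big)=\EE_{x\in\Sol(L)}\prod_{e\in E}f_e(x_e),
\]
where $\Sol(L)\subseteq G^E$ is the solution set, and write $t_L(f)$ when all the $f_e$ equal $f$. Then $L$ is \emph{norming} if $|t_L(f)|^{1/k}$ is a norm for every $n$, and \emph{weakly norming} if $t_L(|f|)^{1/k}$ is. Two systems are \emph{isomorphic} if their solution sets agree after a permutation of the variables.

The corresponding notions for graphs and hypergraphs, in which $t_L$ is replaced by a homomorphism density, have a longer history~\cite{CL16,H10,LS21,Sid20}. Conlon and Lee~\cite{CL16} obtained weakly norming hypergraphs from the cosets of parabolic subgroups in any finite reflection group. Hypergraphs are in turn the main source of linear systems in~\cite{CCLSV}. For a uniform hypergraph $H$, let $L_H$ be the system whose solutions are the tuples $(\sum_{v\in e}y_v)_{e\in E(H)}$ with $y\in G^{V(H)}$. If $H$ is weakly norming, then so is $L_H$. We say that a system \emph{comes from a hypergraph} if it is isomorphic to $L_H$ for some weakly norming $H$, of any uniformity. We allow $H$ to have repeated edges, since otherwise $x_1=x_2$ would be a trivial exception. The paper~\cite{CCLSV} ends with the following question.

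\begin{question}\label{q:main}
Does every weakly norming linear system come from a hypergraph?
\end{question}

A positive answer would have reduced the classification of weakly norming systems to that of weakly norming hypergraphs. We show that the answer is negative. Let $C_N$ be the system in the $2N^2$ variables $x_{ij},y_{ij}$, $i,j\in[N]$, given by
\[
\sum_{j}x_{ij}=\sum_j y_{ij}\quad(i\in[N]),\qquad \sum_{i}x_{ij}=\sum_i y_{ij}\quad(j\in[N]).
\]

\begin{theorem}\label{thm:main}
Over every finite field, $C_N$ is norming. If $N\geq3$ is odd, then $C_N$ does not come from a hypergraph.
\end{theorem}

The new norms are produced by the Fourier transform. Indeed, $t_{C_N}(f)$ is proportional to the density of $K_{N,N}$ in the kernel $|\ft f(\xi+\eta)|^2$, so here the weakly norming graph lives in frequency space. More generally, a Cauchy--Schwarz argument for a linear system can hold some variables fixed in physical space and others in frequency space. This leads to the \emph{signed reflection systems} of Section~\ref{sec:signed}.

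The weakly norming systems of rank at most two were determined in~\cite{CCLSV}, where rank three was left as an open problem. Our second main result solves it. The \emph{$r$-subdivision} $\sub_r(L)$ is obtained by replacing each column $v$ of $L$ with $r$ copies of $v$ and $r$ copies of $-v$. Let $I_3$ be the system $x_1=x_2=x_3=0$ and let $L_=$ be the system $x_1=x_2=x_3=x_4$. Let $\Delta$ be the system in the six variables $x_{ij}=-x_{ji}$, $1\le i<j\le 4$, with equations $x_{ij}+x_{jl}+x_{li}=0$ for all distinct $i,j,l$.

\begin{theorem}\label{thm:rank3}
Over every finite field, a system of rank three is weakly norming if and only if it is isomorphic to one of
\[
L_=,\qquad \sub_r(L_=),\qquad \sub_r(I_3),\qquad \sub_r(\Delta)\qquad(r\geq1).
\]
The systems of the first three kinds are norming and those of the last kind are not.
\end{theorem}

The list lets us locate exactly where the answer to Question~\ref{q:main} first becomes negative.

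\begin{theorem}\label{thm:sharp}
A weakly norming system of rank one, two or three fails to come from a hypergraph if and only if it is isomorphic to $\sub_r(\Delta)$ for some odd $r\geq3$.
\end{theorem}

We do not obtain a classification in all ranks. The sections contribute as follows.

\begin{itemize}
\item Section~\ref{sec:prelim} recalls the H\"older criterion, the Fourier formula for $t_L$ and some facts about reflection groups.

\item Section~\ref{sec:signed} defines signed reflection systems and proves that all their subdivisions are weakly norming. The two ways of fixing a variable correspond to reflection through sites and through bonds in statistical mechanics~\cite{FILS}, and the iteration is that of Conlon and Lee~\cite{CL16}.

\item Section~\ref{sec:folds} shows that a H\"older inequality forces the existence of folds, which are the cut involutions of~\cite{CL16} (see also~\cite{Cor}). We treat linear systems and hypergraphs together. The argument combines second derivatives, used for graph norms by Lee and Sch\"ulke~\cite{LSch}, with a way of isolating one term of a sum that is close to~\cite[Lemma~2.3]{LS21}.

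\item Section~\ref{sec:rank3} uses folds to prove Theorem~\ref{thm:rank3}.

\item Section~\ref{sec:hyper} supplies the tool needed to rule out all hypergraphs at once: the edges of a weakly norming hypergraph form an orbit of a reflection group acting by folds. This is in line with the conjectures in~\cite{CL16,LS21}. We include a proof, as we know of no published one.

\item Section~\ref{sec:counter} proves Theorems~\ref{thm:main} and~\ref{thm:sharp}, and Section~\ref{sec:conc} discusses what remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We use the H\"older criterion in the form
\begin{equation}\label{eq:holder}
\big|t_L\big((f_e)_{e\in E}\big)\big|\leq\max_{e\in E}t_L(f_e).
\end{equation}
Replacing $f_e$ with $f_e/(t_L(f_e)+\delta)^{1/k}$ and letting $\delta\to0$ turns the maximum into the geometric mean. Hence, by~\cite[Propositions~2.1 and~2.2]{CCLSV}, $t_L(|f|)^{1/k}$ is a seminorm for every $n$ if and only if~\eqref{eq:holder} holds for all non-negative functions. If~\eqref{eq:holder} holds for all real functions, then $|t_L(f)|^{1/k}$ is a seminorm.

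Suppose that $L$ has rank $m$ and is written as a matrix with columns $v_e\in\F_q^m$. Then, by~\cite[Proposition~2.3]{CCLSV},
\begin{equation}\label{eq:fourier}
t_L\big((f_e)_{e\in E}\big)=\sum_{\xi\in\ft G^m}\prod_{e\in E}\ft{f_e}(v_e^T\xi).
\end{equation}
In particular, $t_{\sub_r(L)}(f)=t_L(F)$ for real $f$, where $\ft F=|\ft f|^{2r}$. The function $F$ is the convolution of $r$ copies of $f(x)$ and $r$ copies of $f(-x)$. It is therefore real and even, and it is non-negative if $f$ is. Note that changing the signs of some columns of $L$ does not affect $\sub_r(L)$.

Let $W$ be a finite real reflection group with simple reflections $S$, and let $W_J$ be the subgroup generated by $J\subseteq S$. A vector is \emph{dominant} if its inner product with each simple root is non-negative. We use the classification of irreducible reflection groups and the following standard facts~\cite[Chapters~1 and~2]{Hum}.
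\begin{enumerate}[(R1)]
\item Each orbit contains exactly one dominant vector, and each $W_K$ is the stabiliser of some dominant vector. The stabiliser of any vector is generated by reflections.
\item $W_I\cap W_J=W_{I\cap J}$. If the reflection in a root $\beta$ is not in $W_J$, then the roots in $W_J\beta$ are all positive or all negative.
\item If a set of reflections generates $W$, then every reflection in $W$ is conjugate to one of them.
\end{enumerate}
For $s\in S$, let $\phi_s$ be the map that applies $s$ to the vectors on the negative side of its mirror and fixes all other vectors. The next lemma is the percolation property of~\cite{CL16}.

\begin{lemma}\label{lem:collapse}
If $\lambda$ is dominant, then some composition of the maps $\phi_s$ sends the whole orbit $W\lambda$ to $\lambda$.
\end{lemma}

\begin{proof}
Fix a vector having positive inner product with every simple root. Whenever $\phi_s$ moves a point, it increases the inner product of the point with this vector. No $\phi_s$ moves $\lambda$, and every other point of $W\lambda$ is moved by some $\phi_s$. It therefore suffices to run through $S$ a total of $|W\lambda|$ times.
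\end{proof}

\section{Signed reflection systems}\label{sec:signed}

Let $K^+$ and $K^-$ be disjoint subsets of $S$ such that each element of $K^+$ commutes with each element of $K^-$. Put $K=K^+\cup K^-$, so that $W_K=W_{K^+}\times W_{K^-}$. Consider the functions $x:W\to G$ such that
\[
x(ws)=x(w)\quad(s\in K^+),\qquad x(ws)=-x(w)\quad(s\in K^-).
\]
After choosing coset representatives, such a function consists of one variable for each element of $E=W/W_K$. A different choice only changes the signs of the variables. Let $\mathcal J$ be a non-empty family of sets $J$ with $K^-\subseteq J\subseteq S\setminus K^+$. The \emph{signed reflection system} with these parameters has, for each $J\in\mathcal J$ and each coset $R=wW_J$, the equation
\begin{equation}\label{eq:signed}
\sum_{uW_{K^-}\subseteq R}\det(u)\,x(u)=0.
\end{equation}
Each term is independent of the representative $u$. Different terms involve different variables, because $W_J\cap W_K=W_{K^-}$.

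\begin{theorem}\label{thm:signed}
If $L$ is a signed reflection system and $r\geq1$, then $\sub_r(L)$ is weakly norming. If $K^+=\emptyset$, then it is norming.
\end{theorem}

\begin{proof}
Call $F:G\to\RR$ \emph{admissible} if it is even, $\ft F\geq0$ and, in the case $K^+\neq\emptyset$, also $F\geq0$. We first prove~\eqref{eq:holder} for $L$ and admissible functions $F_e$. Since these are even, the signs of the variables play no role.

Identify $E$ with $W\lambda$, where $\lambda$ is dominant with stabiliser $W_K$. Fix $s\in S$ with root $\alpha$, and let $A\subseteq E$ be the set of points on the positive side of its mirror. A point $w\lambda$ on the mirror has $w^{-1}sw\in W_K$, and this reflection lies in $W_{K^+}$ or in $W_{K^-}$. Split the points on the mirror accordingly into $E^+$ and $E^-$. Thus $E$ is the disjoint union of $A$, $sA$, $E^+$ and $E^-$. Write $x^s(w)=x(sw)$, and note that $x^s=x$ on $E^+$. There are two kinds of equation~\eqref{eq:signed}.

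Suppose first that $w^{-1}sw\notin W_J$. By (R2), the roots $u^{-1}\alpha$ with $u\in R$ all have the same sign, and we call $R$ positive or negative accordingly. No variable of $E^-$ occurs in the equation, since $W_{K^-}\subseteq W_J$. Hence a positive equation involves only $A\cup E^+$. The map $R\mapsto sR$ exchanges positive and negative cosets, so $x$ satisfies the negative equations if and only if $x^s$ satisfies the positive ones.

Suppose next that $w^{-1}sw\in W_J$, so that $sR=R$. No variable of $E^+$ occurs, since $W_J\cap W_{K^+}$ is trivial. Pairing the terms $u$ and $su$, we can write the equation as
\[
\ell_R(x|_A)-\ell_R(x^s|_A)+\ell'_R(x|_{E^-})=0
\]
for some linear forms $\ell_R$ and $\ell'_R$.

Detect each equation of the second kind by averaging over a character $\xi_R$ of $G$, and then sum over the variables in $E^-$. This gives
\[
t_L\big((F_e)_{e\in E}\big)=c\sum_{z\in G^{E^+}}\sum_{\xi}\ \prod_{e\in E^+}F_e(z_e)\prod_{e\in E^-}\ft{F_e}(\eta_e(\xi))\ \Phi_{z,\xi}\big((F_a)_{a\in A}\big)\,\overline{\Phi_{z,\xi}\big((F_{sa})_{a\in A}\big)},
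\]
where $c>0$, the characters $\eta_e(\xi)$ depend only on $\xi=(\xi_R)$, and
\[
\Phi_{z,\xi}\big((F_a)_{a\in A}\big)=\sum_{y}\prod_{a\in A}F_a(y_a)\prod_{R=sR}\xi_R(\ell_R(y)).
\]
The last sum is over those $y\in G^A$ for which $(y,z)$ satisfies the positive equations. The products over $E^+$ and $E^-$ are non-negative, since $E^+$ is empty when $K^+$ is. The Cauchy--Schwarz inequality therefore yields
\begin{equation}\label{eq:CS}
t_L\big((F_e)_e\big)^2\leq t_L\big((F_{\phi_s(e)})_e\big)\,t_L\big((F_{s\phi_s(e)})_e\big).
\end{equation}
Choose $\kappa:E\to E$ to maximise $t_L((F_{\kappa(e)})_e)$, a quantity which is non-negative by~\eqref{eq:fourier}. By~\eqref{eq:CS}, each $\kappa\circ\phi_s$ is again a maximiser. By Lemma~\ref{lem:collapse}, some constant map is a maximiser. This proves~\eqref{eq:holder} for admissible functions.

Now take functions $f_{e,j}$, with $e\in E$ and $j\in[2r]$, which are non-negative if $K^+\neq\emptyset$ and real otherwise. The functions $F_{e,j}$ with $\ft{F_{e,j}}=|\ft{f_{e,j}}|^{2r}$ are admissible. By~\eqref{eq:fourier}, H\"older's inequality and the first part of the proof,
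\begin{align*}
\big|t_{\sub_r(L)}\big((f_{e,j})_{e,j}\big)\big|&\leq\sum_\xi\prod_{j=1}^{2r}\prod_{e\in E}|\ft{f_{e,j}}(v_e^T\xi)|\leq\max_j t_L\big((F_{e,j})_e\big)\\
&\leq\max_{e,j}t_L(F_{e,j})=\max_{e,j}t_{\sub_r(L)}(f_{e,j}).
\end{align*}
It remains to see that the resulting seminorms are norms. Constant tuples solve $\sub_r(L)$, so $t_{\sub_r(L)}(|f|)>0$ for $f\neq0$. If $K^+=\emptyset$, then the equations belonging to one $J\in\mathcal J$ partition the variables, so their sum has all its coefficients equal to $\pm1$. Then~\eqref{eq:fourier} gives $t_{\sub_r(L)}(f)\geq\sum_\gamma|\ft f(\gamma)|^{2r|E|}>0$.
\end{proof}

\begin{example}\label{ex:tables}
Let $W=S_N\times S_N$, $K^+=\emptyset$ and $W_{K^-}=S_{N-1}\times S_{N-1}$, and let the groups $W_J$ be $S_{N-1}\times S_N$ and $S_N\times S_{N-1}$. The quantities $\det(u)x(u)$ form an $N\times N$ matrix, and~\eqref{eq:signed} says that its rows and columns sum to zero. The $1$-subdivision of this system is $C_N$, which is therefore norming.
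\end{example}

\begin{example}\label{ex:cocycle}
Let $W=S_N$ with $s_i=(i,i+1)$, and let $1\le j\le N-2$. Take $K^-=\{s_1,\dots,s_j\}$, $K^+=\{s_{j+2},\dots,s_{N-1}\}$ and the single set $J=\{s_1,\dots,s_{j+1}\}$. Then $x$ is an alternating function of $j+1$ distinct elements of $[N]$, and~\eqref{eq:signed} says that $x$ is a $j$-cocycle on the simplex. For $N=4$ and $j=1$ we get $\Delta$, so $\sub_r(\Delta)$ is weakly norming for all $r$.
\end{example}

\section{Folds}\label{sec:folds}

A \emph{partition system} is a finite set $E$ with partitions $\pi_1,\dots,\pi_d$. It is the same thing as a $d$-partite $d$-graph with edge set $E$, the blocks of $\pi_i$ being the vertices in the $i$th part. Its \emph{domains} are the sets $\Omega=\Lambda^d$ with $\Lambda$ finite. A tuple $x\in\Omega^E$ is a \emph{solution} if, for each $i$, the $i$th coordinate of $x_e$ is constant on each block of $\pi_i$. The domains of a linear system are the spaces $\F_q^n$. In this section, a \emph{system} is of either kind, and we put
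\[
Z\big((f_e)_{e\in E}\big)=\sum_{\text{solutions }x}\ \prod_{e\in E}f_e(x_e).
\]
This is multiplicative under tensor products, and is unchanged if all the functions are extended by zero to a larger domain. The system is \emph{H\"older} if $Z$ satisfies~\eqref{eq:holder} for non-negative functions on every domain.

An \emph{endomorphism} is a map $\phi:E\to E$ such that $x\circ\phi$ is a solution whenever $x$ is. Every system has a \emph{generic solution} $x^*$, meaning that $\phi$ is an endomorphism as soon as $x^*\circ\phi$ is a solution. For a linear system, let the coordinates of $x^*$ run through a basis of the solutions in $\F_q^E$. For a partition system, let $x_e^*$ list the blocks containing $e$.

Let $\sigma\ne\id$ be an involution of $E$, and let $A$ consist of one element from each pair that $\sigma$ swaps. The \emph{folding map} $\phi$ agrees with $\sigma$ on $\sigma A$ and is the identity elsewhere. We call $(\sigma,A)$ a \emph{fold} if $\sigma$ and $\phi$ are endomorphisms. In this case $(\sigma,\sigma A)$ is also a fold.

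A \emph{cut} is a non-empty proper subset $U$ of $E$, and its \emph{crossing pairs} are the elements of $U\times(E\setminus U)$. For distinct $a,b\in E$, let $Q_{ab}(f,h)$ be the value of $Z$ with $h$ at $a$ and $b$ and with $f$ elsewhere.

\begin{theorem}\label{thm:folds}
Let $U$ be a cut in a H\"older system, let $f\geq0$ and let $h$ be real. Among the crossing pairs that maximise $|Q_{ab}(f,h)|$, there is one which is swapped by a fold. In particular, the involutions of the folds generate a transitive group.
\end{theorem}

To prove this, we need to extract a single term from a non-negative sum. Fix a finite set of labels, each declared \emph{signed} or \emph{unsigned}. A \emph{test} $\theta$ consists of a domain and a real function on it for each label, the functions with unsigned labels being non-negative. Tests can be tensored label by label. A system with labelled elements defines, by evaluating $Z$, a multiplicative function of tests, which we call a \emph{monomial}.

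\begin{lemma}\label{lem:dominant}
Let $\chi_1,\dots,\chi_m$ be monomials of systems with the same domains, and let $\theta_0$ be a test. There is an $i$ maximising $|\chi_i(\theta_0)|$ with the following properties. If $\sum_j\chi_j$ is non-negative on all tests, then so is $\chi_i$. If $\sum_j\chi_j$ is convex on the tests over each domain, then so is $\chi_i$.
\end{lemma}

\begin{proof}
Extend $\theta_0$ by zero to a domain so large that any two distinct $\chi_j$ differ on it. The tests on this domain form a convex cone with non-empty interior. The polynomials $\chi_j$ and $\chi_j+\chi_l$ are non-zero, as they are positive when all functions equal $1$. So there are tests $\theta_1$ arbitrarily close to $\theta_0$ such that all $\chi_j(\theta_1)$ are non-zero and $|\chi_j(\theta_1)|=|\chi_l(\theta_1)|$ only when $\chi_j=\chi_l$. Let $i$ maximise $|\chi_i(\theta_1)|$. If $\theta_1$ is close enough to $\theta_0$, then $i$ also maximises $|\chi_i(\theta_0)|$. For every test $\theta$,
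\[
\lim_{n\to\infty}\chi_i(\theta_1)^{-2n}\sum_j\chi_j(\theta_1^{\otimes 2n}\otimes\theta)=|\{j:\chi_j=\chi_i\}|\,\chi_i(\theta),
\]
and both properties follow.
\end{proof}

A \emph{pattern} $\C$ is a partition of $E$ into classes, each signed or unsigned. Using the classes as labels gives a monomial $Z_\C$, and $\C$ is \emph{positive} if $Z_\C\geq0$ on all tests. For distinct $a,b$ in a class $R$, let $\C^{ab}$ be obtained by making $\{a,b\}$ a signed class. The rest of $R$, if non-empty, remains a class of its original type.

Suppose that we replace the label $R$ by labels $e\in R$, all of the same type as $R$. Each map $\kappa:R\to R$ then defines a monomial $\chi_\kappa$, in which $e\in R$ receives the function $f_{\kappa(e)}$. Write $\chi_e$ for the monomial of the constant map with value $e$. We call the class $R$ \emph{H\"older} if $|\chi_{\id}|\leq\max_{e\in R}\chi_e$ on all tests.

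\begin{lemma}\label{lem:hessian}
If $R$ is a H\"older class of a positive pattern $\C$ and $\emptyset\neq U\subsetneq R$, then
\[
\sum_{a\in U}\ \sum_{b\in R\setminus U}Z_{\C^{ab}}\geq0,
\]
where every term has the same function $h$ on $\{a,b\}$ and the same function $f$ on the rest of $R$.
\end{lemma}

\begin{proof}
Rescaling as in Section~\ref{sec:prelim} and using the AM--GM inequality gives $\chi_{\id}\leq|R|^{-1}\sum_e\chi_e$. If $R$ is unsigned, we may assume by continuity that $f>0$. Let $u_e=1$ on $U$ and $u_e=-1$ on $R\setminus U$. Substitute $f_e=f+\e u_eh$, and add the inequalities for $\e$ and $-\e$. The constant terms agree and the odd powers of $\e$ cancel. Comparing coefficients of $\e^2$ gives
\[
\sum_{\{a,b\}\subseteq R}u_au_bZ_{\C^{ab}}\leq\sum_{\{a,b\}\subseteq R}Z_{\C^{ab}},
\]
which is the claim.
\end{proof}

Call a pattern \emph{complete} if its signed classes are pairs and its unsigned classes are singletons.

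\begin{lemma}\label{lem:refine}
If $\{a,b\}$ is a signed class of a positive pattern, then it is a signed class of a complete positive pattern.
\end{lemma}

\begin{proof}
A positive pattern has no signed singleton, as we could put $-1$ there and $1$ elsewhere. So if the pattern is not complete, it has a class $R$ which is signed of size at least three or unsigned of size at least two.

If $R$ is H\"older, then Lemmas~\ref{lem:hessian} and~\ref{lem:dominant} show that $\C^{a'b'}$ is positive for some distinct $a',b'\in R$. Otherwise there is a test with $|\chi_{\id}|>\max_e|\chi_e|$. The sum $\sum_\kappa\chi_\kappa$ is non-negative, being the value of $Z_\C$ with $\sum_ef_e$ on $R$. By Lemma~\ref{lem:dominant}, $\chi_\kappa\geq0$ for some non-constant $\kappa$. Splitting $R$ into the fibres of $\kappa$ therefore gives a positive pattern.

In both cases we have increased the number of classes or made an unsigned pair signed, without changing $\{a,b\}$. The process must stop.
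\end{proof}

The first half of the next proof resembles the random-sign argument for positive graphs in~\cite{pos}.

\begin{lemma}\label{lem:complete}
Let $\sigma\neq\id$ be the involution that swaps the pairs of a complete positive pattern. Then $(\sigma,A)$ is a fold for some $A$.
\end{lemma}

\begin{proof}
Let the pairs be $\{a_j,b_j\}$, $j\in[m]$. We work on the domain of a generic solution $x^*$, and give each fixed element $e$ the function $\one_{x_e^*}$.

For $z\in\{\pm1\}^m$, give the $j$th pair the function $\one_{x^*_{a_j}}+z_j\one_{x^*_{b_j}}$, omitting the second term if $x^*_{a_j}=x^*_{b_j}$. Then $Z$ is non-negative for all $z$ and positive for $z=(1,\dots,1)$, so its average over $z$ is positive. This average counts the solutions $x$ with $x_e=x_{\sigma e}\in\{x^*_e,x^*_{\sigma e}\}$ for all $e$. Any such solution is $x^*\circ\phi$ for a folding map $\phi$ of $\sigma$, so this $\phi$ is an endomorphism.

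It remains to treat $\sigma$. Let $g_1,\dots,g_m$ be complex functions. For each transversal $B$ of the pairs, let $\chi_B(g)$ be the value of $Z$ with $g_j$ on the element of the $j$th pair that lies in $B$ and $\overline{g_j}$ on the other. Give the $j$th pair the real function $\omega_jg_j+\overline{\omega_jg_j}$ and average over independent uniform unit complex numbers $\omega_j$. This shows that $\sum_B\chi_B(g)\geq0$. Applying the same argument to tensor powers, we get
\[
p_n:=\sum_B\chi_B(g)^n\geq0\qquad\text{for all }n\geq1.
\]
It follows that some $\chi_B(g)$ is real. This is clear if they all vanish. Otherwise, let $\zeta$ be one of largest modulus. The Ces\`aro mean of $p_n/\zeta^n$ is the number of $B$ with $\chi_B(g)=\zeta$, and so is at least one. It is at most the Ces\`aro mean of $p_n/|\zeta|^n$, which is the number of $B$ with $\chi_B(g)=|\zeta|$.

The zero sets of the finitely many real polynomials $\operatorname{Im}\chi_B$ thus cover the space of all $g$. Hence $\chi_B=\overline{\chi_B}$ identically for some $B$, say $B=\{a_1,\dots,a_m\}$. Regard both sides as polynomials in the values of the $g_j$ and their conjugates. The monomial $\prod_jg_j(x^*_{a_j})\overline{g_j(x^*_{b_j})}$ occurs in $\chi_B$. It occurs in $\overline{\chi_B}$ only if $x^*\circ\sigma$ is a solution. So $\sigma$ is an endomorphism.
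\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folds}]
The pattern $\C$ with the single unsigned class $E$ is positive, and this class is H\"older. By Lemmas~\ref{lem:hessian} and~\ref{lem:dominant}, $\C^{ab}$ is positive for some crossing pair maximising $|Q_{ab}(f,h)|$. Now apply Lemmas~\ref{lem:refine} and~\ref{lem:complete}. Transitivity follows because no orbit can be a cut.
\end{proof}

\section{Weakly norming systems of rank three}\label{sec:rank3}

Let $L$ be a weakly norming system of rank $m\geq1$ with columns $v_e\in\F_q^m$. It is H\"older, and the all-ones vector is a solution by~\cite[Proposition~3.1]{CCLSV}. For distinct $a,b\in E$, let $\ell(a,b)$ be the least size of the support of a solution in $\F_q^E$ which is non-zero at both $a$ and $b$.

\begin{lemma}\label{lem:short}
For every cut, some crossing pair that minimises $\ell(a,b)$ is swapped by a fold.
\end{lemma}

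\begin{proof}
On $\F_q$, take $h=1-\one_0$ and $f=\one_0+\e h$. Then $Q_{ab}(f,h)$ has order $\e^{\ell(a,b)-2}$ as $\e\to0$, so Theorem~\ref{thm:folds} applies.
\end{proof}

A fold $(\sigma,A)$ has a simple description in terms of columns. First, $\sigma$ induces a linear involution $\hat\sigma$ of $\F_q^m$ with $\hat\sigma v_e=v_{\sigma e}$. Next, if $x$ is a solution and $\phi$ is the folding map of $(\sigma,\sigma A)$, then $x-x\circ\phi$ is a solution. That is, $\sum_ex_ev_e=0$ implies $\sum_{a\in A}(x_a-x_{\sigma a})v_a=0$. So there is a linear map with $v_a\mapsto v_a$ and $v_{\sigma a}\mapsto-v_a$ for $a\in A$, and with $v_e\mapsto0$ for fixed $e$. It is a projection, and it shows that
\begin{equation}\label{eq:split}
\F_q^m=V_A\oplus V_0,\qquad V_A=\langle v_a:a\in A\rangle,\qquad V_0=\langle v_a+v_{\sigma a}\ (a\in A),\ v_e\ (\sigma e=e)\rangle.
\end{equation}
The same holds with $V_{\sigma A}=\hat\sigma V_A$ in place of $V_A$.

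By transitivity, no column is zero. Group the variables into \emph{classes} of proportional columns. Again by transitivity, all classes have the same size. The following holds in every rank.

\begin{proposition}\label{prop:sub}
If a weakly norming system of positive rank has two proportional columns, then it is isomorphic to $\sub_r(L_0)$ for some $r\geq1$ and some $L_0$ with no two proportional columns.
\end{proposition}

\begin{proof}
Suppose that a fold swaps two variables of a class $C$. Then it preserves $C$, and the columns of $C$ lie in $V_A$. By~\eqref{eq:split}, it fixes no variable of $C$, and $v_{\sigma e}=-v_e$ for all $e\in C$.

We have $\ell(a,b)=2$ exactly when $a$ and $b$ are in the same class. Fix $a\in C$. Lemma~\ref{lem:short} for the cut $\{a\}$ shows that a fold as above exists, so $C$ splits into pairs of opposite columns. If $U=\{e:v_e=\pm v_a\}$ were a proper subset of $C$, then Lemma~\ref{lem:short} for $U$ would give a fold swapping two variables of $C$ whose columns are not opposite. This is impossible.
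\end{proof}

From now on let $m=3$. The classes form a set $\PP$ of points spanning the projective plane over $\F_q$. Call a line \emph{long} if it contains at least three points of $\PP$. By transitivity, every point of $\PP$ lies on the same number of long lines of each size.

\begin{lemma}\label{lem:plane}
The set $\PP$ consists of three points in general position, four points in general position, or the six intersection points of four lines in general position. In the last case, every fold is of one of two types:
\begin{enumerate}[(a)]
\item it preserves every class and fixes no variable;
\item it acts on the four lines as a transposition, and it preserves some class in which it fixes no variable.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $|\PP|\geq4$, and consider any fold that moves a point of $\PP$. There is at least one, by transitivity. For such a fold $V_A\neq V_{\sigma A}$, since otherwise~\eqref{eq:split} would give $v_{\sigma a}=-v_a$ for all $a\in A$. So $V_A$ has dimension one or two.

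Suppose that $\dim V_A=1$. Then $V_A$ and $V_{\sigma A}$ are points off the line $V_0$, and the other $|\PP|-2$ points are on this line. The only possible long line through $V_A$ joins it to $V_{\sigma A}$ and has three points. If $|\PP|\geq5$, this forces $|\PP|=5$ with two long lines meeting in a point of $\PP$, contrary to transitivity. So $|\PP|=4$, and by transitivity the four points are in general position.

Suppose that $\dim V_A=2$. Then $V_0$ is a point $o$ on neither of the lines $V_A$ and $V_{\sigma A}$, and $\PP$ is contained in the union of $o$ and these lines. Let the lines meet at $i$. Since $u+\hat\sigma u\in V_0$ for $u\in V_A$, the map $\hat\sigma$ acts on $V_A$ as the projection from $o$ onto $V_{\sigma A}$. Let $s\geq1$ be the number of points of $\PP\setminus\{i\}$ on each line.

If $o\in\PP$, then $o$ lies on $s$ long lines, each point of $\PP\setminus\{o,i\}$ lies on one or two, and $i$ lies on none or two. If $s=1$, then $|\PP|\geq4$ forces $i\in\PP$, a contradiction. So $s=2$, and $V_A$ must be long, which means that $i\in\PP$. This is the six-point configuration. The fold swaps $V_A$ with $V_{\sigma A}$ and preserves the two long lines through $o$. It preserves the class $i$ and fixes no variable there, since the fixed variables lie at $o$. It is therefore of type (b).

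If $o\notin\PP$, then $s\geq2$. We have $i\notin\PP$, as otherwise $i$ would lie on two long lines and every other point on one. If $s=2$, we have four points in general position. If $s\geq3$, there are exactly two long lines, and our analysis shows that every fold which moves a point exchanges them. Apply Lemma~\ref{lem:short} with a class as the cut. The least value of $\ell$ on crossing pairs is three, and it is attained only by pairs on a common long line. So some fold swaps two points of the same long line, a contradiction.

Finally, in the six-point case, consider a fold that moves no point. Every point then lies in $V_A$ or in $V_0$. The six points are not contained in the union of a line and a point, so $V_0=0$ and the fold is of type (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
Let $L$ be weakly norming of rank three. By Proposition~\ref{prop:sub}, either $L=L_0$ or $L=\sub_r(L_0)$, where $L_0$ has one column for each point of $\PP$. Each $\hat\sigma$ permutes the columns of $L_0$ up to sign. If $|\PP|=3$, then $L_0=I_3$, and $L\neq L_0$ because the all-ones vector solves $L$.

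If $|\PP|=4$, then the solutions of $L_0$ are spanned by a vector $(\lambda_1,\dots,\lambda_4)$ with no zero entry. Each fold gives a signed permutation matrix whose square is the identity and which preserves this line, so acts on it as $\pm1$. By transitivity, the $\lambda_i$ are equal up to sign. Hence $L$ is $\sub_r(L_=)$ or, using again that the all-ones vector is a solution, $L_=$.

If $|\PP|=6$, identify $\F_q^3$ with $\{u\in\F_q^4:\sum_i u_i=0\}$ in such a way that the four lines are $u_i=0$. The columns of $L_0$ are then $\lambda_{ij}(\mathbf e_i-\mathbf e_j)$ for $i<j$. Each $\hat\sigma$ permutes the four lines, so it is a scalar multiple of a coordinate permutation, and the scalar is $\pm1$ because $\hat\sigma$ is an involution. By transitivity, the $\lambda_{ij}$ are equal up to sign. Thus, up to the signs of its columns, $L_0$ is the system $\sum_{j\ne i}y_{ij}=0$, $i\in[4]$, where $y_{ji}=-y_{ij}$. Setting $y_{ij}=x_{lm}$ whenever $(i,j,l,m)$ is an even permutation turns this into $\Delta$. The shortest equations of $L_0$ have three variables, whereas this number is even for a weakly norming system~\cite[Corollary~3.2 and Proposition~3.4]{CCLSV}. So $L=\sub_r(\Delta)$.

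Conversely, $L_=$ defines the $L^4$-norm, and its subdivisions are norming by~\cite[Proposition~5.5]{CCLSV}. The system $\sub_r(I_3)$ defines the $\ell^{2r}$-norm of $\ft f$. The system $\sub_r(\Delta)$ is weakly norming by Example~\ref{ex:cocycle}. By~\eqref{eq:fourier} and the description of the columns above, $t_{\sub_r(\Delta)}(f)$ is proportional to
\[
\sum_{\xi_1,\dots,\xi_4}\prod_{i<j}|\ft f(\xi_i-\xi_j)|^{2r}.
\]
This vanishes when $\ft f$ is supported on $\{\pm\gamma\}$ for some $\gamma\neq0$, so $\sub_r(\Delta)$ is not norming.
\end{proof}

\section{From norming hypergraphs to reflection groups}\label{sec:hyper}

A $d$-graph $H$ with $k$ edges is weakly norming if $t_H(|f|)^{1/k}$ is a norm on the bounded symmetric measurable functions on $[0,1]^d$, where $t_H$ is the homomorphism density. We may assume that $H$ has no isolated vertices.

\begin{proposition}\label{prop:orbit}
If $H$ is weakly norming, then $E(H)$ can be identified with an orbit of a finite reflection group $W$ so that every reflection in $W$ acts as the involution of a fold of $L_H$.
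\end{proposition}

We find $W$ in an eigenspace of a matrix attached to $H$. Such eigenspaces are studied for Coxeter groups in~\cite{IP}, and a related recognition theorem for their Cayley graphs is due to Marc~\cite{Marc}. We begin by passing to a partition system.

\begin{lemma}\label{lem:partite}
A weakly norming $d$-graph has a $d$-partition for which the resulting partition system is H\"older.
\end{lemma}

\begin{proof}
Given $f\geq0$ on $\Lambda^d$, define a symmetric function $\tilde f$ on $([d]\times\Lambda)^d$ as follows. It equals $f(y_1,\dots,y_d)$ on each reordering of $((1,y_1),\dots,(d,y_d))$ and is zero elsewhere. Viewing $\tilde f$ as a step function, $t_H(\tilde f)$ is proportional to $\sum_\kappa Z_\kappa(f)$, where $\kappa$ runs over the ordered $d$-partitions of $H$. As $H$ is weakly norming, this sum is non-zero and convex in $f$. By Lemma~\ref{lem:dominant}, some $Z=Z_\kappa$ is convex. For $f_e\geq0$, convexity and homogeneity give
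\[
Z\big((f_e)_e\big)^n\leq Z\Big(\sum_ef_e^{\otimes n}\Big)\leq k^k\max_eZ(f_e)^n,
\]
and we let $n\to\infty$.
\end{proof}

The endomorphisms of a partition system are the maps that send each block into a block of the same partition. They are also endomorphisms of $L_H$, whose solutions are spanned by the indicators of the blocks. It follows from the definition that $(\sigma,A)$ is a fold of a partition system if and only if $\sigma$ preserves each partition and every block is $\sigma$-invariant, contained in $A$ or contained in $\sigma A$.

Call the fold \emph{irreducible} if $A$ is connected by the blocks it contains. If $A'$ is a connected component of $A$, then applying $\sigma$ only on $A'\cup\sigma A'$ gives an irreducible fold. So a pair swapped by a fold is swapped by an irreducible fold.

Let $T=\sum_B|B|^{-1}\one_B\one_B^T$, where $B$ runs over the blocks of all $d$ partitions. This is a sum of $d$ orthogonal projections of $\RR^E$, each fixing the constants, and it commutes with the involution of every fold. For a fold $(\sigma,A)$, identify the functions $u$ satisfying $u\circ\sigma=-u$ with $\RR^A$. Then $T$ acts on them by the matrix
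\begin{equation}\label{eq:Tminus}
T^-(a,a')=T(a,a')-T(a,\sigma a')=\sum_{B\subseteq A,\ a,a'\in B}|B|^{-1}.
\end{equation}
This matrix is non-negative, and it is irreducible if the fold is.

\begin{lemma}\label{lem:kernel}
Every H\"older partition system admits a symmetric matrix $M$ such that:
\begin{enumerate}[(M1)]
\item $M$ is invariant under the involution of every fold;
\item $M(a,a')>M(a,\sigma a')$ for every irreducible fold $(\sigma,A)$ and all distinct $a,a'\in A$;
\item for every cut, some crossing pair that maximises $M$ is swapped by a fold.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M=\sum_{j\geq0}(2d)^{-j}T^{j+1}$. Then (M1) is clear and (M2) follows from~\eqref{eq:Tminus}. For (M3), consider the functions on $\RR^d$ given by
\[
f(y)=\exp\Big(-\frac12\sum_iy_i^2+\frac1{4d}\Big(\sum_iy_i\Big)^2\Big),\qquad h(y)=f(y)\sum_iy_i.
\]
Let $P$ be the incidence matrix of elements against blocks and $D$ the diagonal matrix of block sizes, so that $T=PD^{-1}P^T$. Assign a real variable $y_B$ to each block. The product of $f$ over all elements is proportional to the centred Gaussian density with inverse covariance $D-P^TP/2d$. Under this distribution, $Py$ has covariance $P(D-P^TP/2d)^{-1}P^T=M$. Restricting $f$ and $h$ to $\Lambda^d$ with $\Lambda=\frac1n\mathbb Z\cap[-n,n]$, we therefore have $Q_{ab}(f,h)/Z(f)\to M(a,b)\geq0$. For large $n$, every crossing pair that maximises $|Q_{ab}(f,h)|$ maximises $M$, and Theorem~\ref{thm:folds} gives (M3).
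\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
We prove the following by induction on $|E|$: a partition system with a matrix satisfying (M1)--(M3) can be identified with an orbit of a reflection group whose reflections all act as involutions of folds. By Lemmas~\ref{lem:partite} and~\ref{lem:kernel}, this suffices. Assume that $|E|>1$. Let $\Gamma$ be the group generated by the irreducible folds, which is transitive by (M3).

\medskip
\emph{The reflection group.} Let $Y$ be the eigenspace for the largest eigenvalue of $T$ on the functions with sum zero, and let $p(e)$ be the orthogonal projection of $\one_e$ to $Y$. The map $p$ is $\Gamma$-equivariant. Call an irreducible fold $(\sigma,A)$ \emph{active} if $\sigma$ acts non-trivially on $Y$. The $(-1)$-eigenspace of $\sigma$ in $Y$ is then the top eigenspace of $T^-$. By the Perron--Frobenius theorem, it is spanned by a single function $\alpha$ which is positive on $A$. So $\sigma$ acts on $Y$ as a reflection. Since $\langle p(e),\alpha\rangle=\alpha(e)$, the sets $A$, $\sigma A$ and the fixed set of $\sigma$ are the preimages under $p$ of the two sides of the mirror and of the mirror itself.

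The image $W$ of $\Gamma$ in $O(Y)$ is thus a reflection group, and by (R3) each of its reflections is induced by an active fold. The set $X=p(E)$ is an orbit of $W$. It spans $Y$ and has sum zero, so $|X|>1$. Let $\lambda\in X$ be dominant and put $E_0=p^{-1}(\lambda)$.

\medskip
\emph{A product decomposition.} For each simple reflection $s$, choose an active fold whose folding map induces $\phi_s$ on $X$. Composing these maps as in Lemma~\ref{lem:collapse} gives an endomorphism $\rho:E\to E_0$. It is the identity on $E_0$, and on each fibre of $p$ it agrees with an element of $\Gamma$. We may therefore use $(p,\rho)$ to identify $E$ with $X\times E_0$.

Fix $i$, and let $\pi_i^0$ be the restriction of $\pi_i$ to $E_0$. By transitivity, all non-empty intersections of a block of $\pi_i$ with a fibre of $p$ have the same size $m_i$. A block $B$ has $|B|=m_i|p(B)|$, and $\rho(B)$ lies in a block $B_0$ of $\pi_i^0$, which has size $m_i$. Hence $B=p(B)\times B_0$.

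Moreover, the sets $p(B)$ with $B\in\pi_i$ are pairwise equal or disjoint. Indeed, suppose that $e\in B$ and $e'\in B'$ have $p(e)=p(e')$, and take $\gamma\in\Gamma$ with $\gamma e=e'$. The image $w$ of $\gamma$ fixes $p(e)$, so by (R1) it is a product of reflections fixing $p(e)$. Each of these is induced by a fold that fixes $e$ and so preserves $B$. Therefore $p(B')=wp(B)=p(B)$.

Thus $\pi_i$ is the product of a $W$-invariant partition of $X$ with $\pi^0_i$. This has two consequences. First, if $(\tau,A_0)$ is a fold of the system $(\pi_i^0)_{i}$ on $E_0$, then $(\id\times\tau,X\times A_0)$ is a fold of $E$. Second, if an active fold $(\sigma,A)$ induces the reflection $t$, then $(t\times\id,A)$ is an irreducible fold, because every $\sigma$-invariant block is also invariant under $t\times\id$.

\medskip
\emph{The fibre.} We claim that the restriction of $M$ to $E_0$ satisfies (M1)--(M3). The first two properties follow by extending folds from $E_0$ to $E$, and passing to the component containing $A_0$ in the case of (M2). For (M3), let $U_0$ be a cut of $E_0$ and put $U=X\times U_0$. Take a crossing pair $(a,b)$ of $U$ that maximises $M$ and is swapped by an irreducible fold $(\sigma,A)$, with $a\in A$.

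Suppose that this fold is active and induces $t$. Then $a=(x,y)$ and $b=(tx,y')$, where $y\in U_0$ and $y'\notin U_0$. The element $a'=(x,y')$ lies in $A\setminus U$. Applying (M2) to $(t\times\id,A)$ gives $M(a,a')>M(a,b)$, contrary to maximality.

So $\sigma$ preserves every fibre. The maps $w\times\id$ with $w\in W$ preserve $M$, $U$ and the partitions. Conjugating by one of them, we may assume that $a,b\in E_0$. The fold then restricts to a fold of $E_0$ that swaps $a$ and $b$, which proves (M3).

By induction, $E_0$ is an orbit of a reflection group $W_0$ whose reflections act as folds. Then $E=X\times E_0$ is an orbit of $W\times W_0$, and the reflections of this group act as folds by the two consequences above.
\end{proof}

\section{Systems that do not come from hypergraphs}\label{sec:counter}

In $C_N$, a \emph{cell} is a pair of variables $\{x_{ij},y_{ij}\}$. A \emph{line} is the set of $2N$ variables in one row or in one column of the array of cells.

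\begin{lemma}\label{lem:nofix}
For $N\geq3$, the non-zero vectors of least support in the row space of $C_N$ are supported precisely on the lines, and no fold of $C_N$ fixes a variable.
\end{lemma}

\begin{proof}
The row space consists of the pairs of matrices $(Y,-Y)$ with $Y_{ij}=\xi_i+\eta_j$. Suppose that $Y\neq0$ has at most $N$ non-zero entries. If $\eta$ or $\xi$ is constant, then the support of $Y$ is one full row or column. If $\eta$ is not constant, every row has a non-zero entry, and hence exactly one. Then $N-1$ of the $\eta_j$ equal $-\xi_i$ for each $i$, and since $N\geq3$ this forces $\xi$ to be constant. This proves the first claim.

Let $(\sigma,A)$ be a fold with folding map $\phi$. Since the solution space is closed under composition with $\phi$, the row space is closed under the map $\phi_*$ that sums a vector over the fibres of $\phi$. Let $y_R$ be the equation supported on a line $R$. By the first claim, if $\phi_*y_R\neq0$, then $\phi$ is injective on $R$ and $\phi(R)$ is a line. Also, $\sigma$ permutes the lines, so it either preserves the families of rows and of columns or exchanges them.

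Suppose that it preserves them. If a line $R$ contains a fixed variable, then $\sigma R=R$ and $\phi_*y_R\neq0$. As $\phi$ is then injective on $R$, every variable in $R$ is fixed. Thus one fixed variable would force its row to be fixed pointwise, and then every column. This is impossible, since $\sigma\neq\id$.

Suppose that $\sigma$ exchanges the two families, and let $R$ be a row. For $e\in R\setminus\sigma R$ we have $\sigma e\notin R$, so $\phi_*y_R$ is non-zero at $\phi(e)$. Hence $\phi(R)$ is a line inside $R\cup\sigma R$, and so it is $R$ or $\sigma R$. This means that $R\setminus\sigma R$ lies wholly in $A$ or wholly in $\sigma A$. As $N\geq3$, two distinct rows $R$ and $R'$ make the same choice, say $A$. The cell $R\cap\sigma R'$ then lies both in $R\setminus\sigma R\subseteq A$ and in $\sigma(R'\setminus\sigma R')\subseteq\sigma A$. So this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
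We saw in Example~\ref{ex:tables} that $C_N$ is norming. Suppose that $N\geq3$ is odd and $C_N$ comes from a hypergraph, and take $W$ as in Proposition~\ref{prop:orbit}. By Lemma~\ref{lem:nofix} and (R1), all stabilisers are trivial, so $|W|=2N^2$. This is not divisible by four, so no two simple reflections commute. Therefore $W$ is dihedral, and it contains an element $g$ of order $N^2$.

The group $\langle g\rangle$ has odd order and acts freely on the variables. So it acts freely, and hence transitively, on the $N^2$ cells. It also preserves the families of rows and of columns. Transitivity on the cells forces $g$ to act as an $N$-cycle on each family. But then $g^N$ preserves every cell, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $r$ is odd and $\sub_r(\Delta)$ comes from a hypergraph. Take $W$ as in Proposition~\ref{prop:orbit}. Its action on the four lines of Lemma~\ref{lem:plane} gives a homomorphism $W\to S_4$ that sends each reflection to the identity or to a transposition. The image is transitive on the six pairs of lines, so it is $S_4$. The images of the irreducible factors of $W$ are commuting normal subgroups generated by transpositions. Hence $W=W_1\times W'$, where $W_1$ is irreducible and maps onto $S_4$, while $W'$ maps to the identity.

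The set of variables is correspondingly a product $X_1\times X'$ of orbits, and each class has the form $C_1\times X'$, with $|C_1||X'|=2r$. Some reflection in $W_1$ is of type (b), so $|C_1|$ is even. A reflection in $W'$ would be of type (a) and would make $|X'|$ even. As $r$ is odd, $W'$ is trivial and $W$ is irreducible.

Among the images of the simple reflections there are three transpositions forming a tree on the four letters. Two simple reflections with non-commuting images are joined in the Coxeter diagram by a bond whose label is divisible by three. The diagram has no triangle, so the tree is a path, and the three reflections span a subdiagram of type $A_3$. By the classification, either $W$ has type $A_3$, $B_4$ or $D_4$, or one of the two bonds of this subdiagram lies in a subdiagram of type $A_4$ or $H_3$. The latter is impossible, since the groups of these two types have only abelian images in $S_4$. So $|W|$ divides $384$. The number of variables, $12r$, divides $|W|$, and therefore $r=1$.

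It remains to realise the other systems. By~\cite[Theorem~5.1]{CL16}, the reflection hypergraph with edges $(wW_{J_1},\dots,wW_{J_d})$, $w\in W$, is weakly norming for any $J_1,\dots,J_d\subseteq S$. It remains so if every edge is repeated $\mu$ times, as its norm then becomes $\||f|^\mu\|_H^{1/\mu}$. In other words, $W/W_K$ with its partitions into cosets of the $W_{J_i}$ is weakly norming whenever $K\subseteq J_i$ for all $i$.

If $H=(E,\pi_1,\dots,\pi_d)$ is such a system, consider the following partitions of $E\times\mathbb Z_{2r}$: the product of each $\pi_i$ with the discrete partition, and the product of the discrete partition with each of the two perfect matchings of the $2r$-cycle. This is a system of the same kind, for the product of $W$ with the dihedral group of order $2r$, and its linear system is $\sub_r(L_H)$.

Now the system $x_1=\dots=x_\mu$ comes from a repeated edge, the $r$-subdivision of an identity matrix comes from disjoint $2r$-cycles, and $\sub_1(\Delta)$ comes from the $1$-subdivision of the graph $K_4$. All three are of the above kind. Since $\sub_{2s}(\Delta)=\sub_s(\sub_1(\Delta))$, these systems and their subdivisions cover the rest of Theorem~\ref{thm:rank3}, as well as the lists in ranks one and two~\cite[Theorems~5.2 and~5.8]{CCLSV}.
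\end{proof}

\section{Concluding remarks}\label{sec:conc}

Any classification of weakly norming linear systems must include the subdivided signed reflection systems alongside those that come from hypergraphs. We do not claim that these two families exhaust all examples. One obstacle in odd characteristic is that a transitive family of folds is not sufficient. The system $x_1+x_2=x_3+x_4=x_5+x_6$ has such a family, but it is not weakly norming, by Proposition~\ref{prop:sub}. In rank three, Lemma~\ref{lem:short} was enough to exclude systems of this sort, and for hypergraphs this was done by (M2). We do not know a substitute for general linear systems.

Cho, Conlon, Lee, Skokan and Versteegen also asked whether the row space of a weakly norming system always has a basis of Schatten vectors, that is, of vectors whose non-zero entries consist of equally many copies of some $a$ and of $-a$, and whether the supports can be taken to have equal size. Theorem~\ref{thm:rank3} shows that both answers are positive in rank three. The systems in Theorem~\ref{thm:signed} are defined by Schatten vectors, so they give no counterexample to the first of these questions, which we leave open in higher rank.

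\begin{thebibliography}{99}

\bibitem{pos} O. Antol\'in Camarena, E. Cs\'oka, T. Hubai, G. Lippner and L. Lov\'asz. Positive graphs. \emph{European J. Combin.}, 52:290--301, 2016.

\bibitem{CCLSV} S. Cho, D. Conlon, J. Lee, J. Skokan and L. Versteegen. On norming systems of linear equations. arXiv:2411.18389.

\bibitem{CL16} D. Conlon and J. Lee. Finite reflection groups and graph norms. \emph{Adv. Math.}, 315:130--165, 2017.

\bibitem{Cor} L. N. Coregliano. Bigraph percolation problems. arXiv:2408.14257.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon. Phase transitions and reflection positivity. I. General theory and long range lattice models. \emph{Comm. Math. Phys.}, 62:1--34, 1978.

\bibitem{G01} W. T. Gowers. A new proof of Szemer\'edi's theorem. \emph{Geom. Funct. Anal.}, 11:465--588, 2001.

\bibitem{H10} H. Hatami. Graph norms and Sidorenko's conjecture. \emph{Israel J. Math.}, 175:125--150, 2010.

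\bibitem{Hum} J. E. Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.

\bibitem{IP} I. Ivrissimtzis and N. Peyerimhoff. Spectral representations of vertex transitive graphs, Archimedean solids and finite Coxeter groups. arXiv:1106.2509.

\bibitem{LSch} J. Lee and B. Sch\"ulke. Convex graphon parameters and graph norms. \emph{Israel J. Math.}, 242:549--563, 2021.

\bibitem{LS21} J. Lee and A. Sidorenko. On graph norms for complex-valued functions. \emph{J. Lond. Math. Soc.}, 106:1501--1538, 2022.

\bibitem{Marc} T. Marc. Mirror graphs: graph theoretical characterization of reflection arrangements and finite Coxeter groups. arXiv:1609.00591.

\bibitem{Sid20} A. Sidorenko. Weakly norming graphs are edge-transitive. \emph{Combinatorica}, 40:601--604, 2020.

\end{thebibliography}

\end{document}
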